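\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,array}

\newcommand{\OOO}{\mathscr{O}}
\newcommand{\III}{\mathscr{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\tr}{\operatorname{tr}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{case}[theorem]{}
\numberwithin{equation}{theorem}

\title[$G$-Fano threefolds without the tables]
{Smooth $G$-Fano threefolds without the Mori--Mukai classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of Prokhorov's classification of smooth Fano threefolds
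of Picard number greater than $1$ whose Picard lattice has a group of
symmetries with invariants of rank $1$. The proof rests on a trace identity
and does not use the Mori--Mukai classification.
\end{abstract}

\maketitle

\section{Introduction}

\begin{case}
The subject of this note is the following theorem of Prokhorov.
The group in it acts only on a lattice. It need not act on the variety, and it
is not assumed to preserve the nef cone.
\end{case}

\begin{theorem}[{\cite[Theorem 1.2]{P2}}]\label{main}
Let $X$ be a smooth Fano threefold with $\rho(X)>1$ over an algebraically
closed field of characteristic $0$. Suppose that $\Pic(X)^G\simeq\ZZ$ for an
action of a finite group $G$ on $\Pic(X)$ which fixes $K_X$ and preserves the
intersection form. Then $X$ belongs to one of the following eight types.
\end{theorem}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccp{235pt}}
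\hline
No. & $\rho(X)$ & $-K_X^3$ & \multicolumn{1}{c}{$X$}\\
\hline
(1) & 2 & 12 & the section by a hyperplane and a quadric of the cone in
$\PP^9$ over the Segre variety $\PP^2\times\PP^2\subset\PP^8$\\
(2) & 2 & 20 & an intersection of three $(1,1)$-divisors in
$\PP^3\times\PP^3$\\
(3) & 2 & 28 & $D_1\cap D_2$ with $D_1\in|\sigma^*\OOO(1)|$ and
$D_2\in|\sigma^*\OOO(2)-E|$, where $\sigma$ is the blowup of $\PP^5$ along a
Veronese surface, with exceptional divisor $E$\\
(4) & 2 & 48 & a $(1,1)$-divisor $V_6\subset\PP^2\times\PP^2$\\
(5) & 3 & 12 & a double cover of $(\PP^1)^3$ branched in a
$(2,2,2)$-divisor\\
(6) & 3 & 30 & an intersection in $(\PP^2)^3$ of three divisors, of degrees
$(0,1,1)$, $(1,0,1)$ and $(1,1,0)$\\
(7) & 3 & 48 & $(\PP^1)^3$\\
(8) & 4 & 24 & a $(1,1,1,1)$-divisor in $(\PP^1)^4$\\
\hline
\end{tabular}
\end{center}

\begin{case}\textbf{Remark.}
The proof in \cite{P2} uses the tables and the structure theorems of Mori and
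Mukai \cite{MM1,MM2}, a study of finite subgroups of
$\operatorname{GL}_n(\QQ)$ for $n\le4$, and the case of index $>1$ from
\cite{P1}. The same list is obtained in \cite{CFST} for general fibers of Mori
fiber spaces. That argument also starts from \cite{MM1}, and its group
preserves the nef cone.

None of these results is used below. We observe that the trace of the quadratic
form $x\mapsto D\cdot x^2$ is a $G$-invariant linear function of the divisor
$D$, and so is proportional to the degree of $D$. When $D$ is an exceptional
divisor, or is swept out by conics, this trace is easy to write down. For
$\rho(X)\ge3$ the resulting equations show that $X$ is an extremal conic bundle
or the blowup of one curve in a $\PP^1$-bundle.

Orbit sums, the use of an involution for $\rho(X)=2$, and the conductor
argument in \ref{two} are taken from \cite{P2}. The use of $c_1c_2=24$ for
$\rho(X)=2$ and the analysis of blowup centers in a conic bundle go back to
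\cite{MM2}. The count of divisor classes in Lemma \ref{exists} is in the spirit
of \cite{Cas}.
\end{case}

\begin{case}\label{inputs}
Besides textbook material (Hodge index, Riemann--Roch, the negativity lemma,
Castelnuovo--Mumford regularity), we need two facts about a smooth Fano
threefold $X$.
\begin{itemize}
\item[(a)] (\cite{Mori}, \cite[Theorems 1.32 and 3.7]{KM}.)
The cone $\NE(X)$ is polyhedral. Each face can be contracted, and the divisor
classes vanishing on it are those pulled back from the target. The contraction
of an extremal ray is the blowup of a smooth curve in a smooth threefold, the
contraction of a prime divisor to a point, a conic bundle over a smooth
rational surface, or, if $\rho(X)\le 2$, a map onto $\PP^1$ or a point.
\item[(b)] (Iskovskikh, see \cite[\S12.2]{IP}.)
If $\rho(X)=1$ and $-K_X^3=54$ (resp.\ $64$), then $X$ is a quadric (resp.\
$\PP^3$). This is used once, in \ref{rho2}.
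\end{itemize}
\end{case}

Section \ref{s-table} explains how to recognize the first types in the table.
The trace identity is in Sect.~\ref{s-lattice}, and it is applied to conic
bundles in Sect.~\ref{s-conic}. The proof is completed in Sect.~\ref{s-proof}.

\par\smallskip\noindent\textbf{Notation.}
We write $H=-K_X$, $\rho=\rho(X)$ and $d=H^3$. By Riemann--Roch $d$ is even.
The \emph{degree} of a divisor $D$ is $H^2\cdot D$, and that of a curve $\ell$
is $H\cdot\ell$.

\section{Remarks on the table}\label{s-table}
Here $X$ is any smooth Fano threefold; no group is involved.

\begin{case}\label{two}\textbf{Cases (1) and (4).}
\emph{Let $\rho=2$, let both extremal contractions be conic bundles over
$\PP^2$, and let $M$, $M'$ be the pullbacks of a line. If $M+M'=sH$ with
$s\in\QQ$, then $X$ is of type \textup{(1)} or \textup{(4)}.}

Since $M^3=0$ and $H\cdot M^2=2$, we have $M^2\cdot M'=2s$, and likewise
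$M\cdot M'^2=2s$. So $d=48/(2s)^2$, and $2s\in\{1,2\}$ because $d$ is even.
The product map $\varphi\colon X\to\PP^2\times\PP^2$ is finite, and the cycle
$\varphi_*X$ has bidegree $(2s,2s)$. Put $W=\varphi(X)$. If $X\to W$ is
birational, then $K_X=\varphi^*K_W$ by adjunction, so the conductor is trivial
and $X\simeq W$. Otherwise $s=1$ and $X$ is a double cover of a $(1,1)$-divisor
$W$. This divisor is smooth, as the fibers of $W\to\PP^2$ are curves, and the
branch divisor has bidegree $(2,2)$ by the Hurwitz formula.

For $s=\frac12$ we get (4). For $s=1$ the variety $X$ is cut out on the cone by
$u=q=0$ or by $l=u^2-q=0$. Here $u$ is the cone coordinate, $l$ is a linear
form and $q$ is a quadratic form on $\PP^8$.
\end{case}

\begin{case}\label{sextic}\textbf{Case (2).}
\emph{The blowup of $\PP^3$ along a smooth curve $\Gamma$ of degree $6$ and
genus $3$ lying on no quadric is of type \textup{(2)}.}

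For $k\ge1$ we have $h^0(\OOO_\Gamma(k))=6k-2$ and $h^1(\OOO_\Gamma(k))=0$.
Hence $H^1(\III_\Gamma(k))=0$ for $k\le2$ and $\III_\Gamma$ is $3$-regular.
Thus $\Gamma$ is projectively normal and has a linear resolution
$0\to\OOO(-4)^3\to\OOO(-3)^4\to\III_\Gamma\to0$. This presents the blowup
$\PP(\III_\Gamma)$ by three bilinear equations in $\PP^3\times\PP^3$.
\end{case}

\begin{case}\label{quartic}\textbf{Case (3).}
\emph{The blowup of a smooth quadric $Q\subset\PP^4$ along a rational normal
quartic $\Gamma$ is of type \textup{(3)}.}

The curve $\Gamma$ is a hyperplane section of a Veronese surface
$V\subset\PP^5$. The $6$-dimensional space of quadrics through $V$ restricts
isomorphically onto that of $\Gamma$. So $Q=\PP^4\cap\tilde Q$ for a quadric
$\tilde Q\supset V$, and we take $D_1=\sigma^*\PP^4$ and
$D_2=\sigma^*\tilde Q-E$.
\end{case}

\begin{case}\label{three}\textbf{Cases (5) and (7).}
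\emph{If $\rho=3$ and all extremal contractions are conic bundles over
$\PP^1\times\PP^1$, then $X$ is of type \textup{(5)} or \textup{(7)}.}

The cubic form $x^3$ vanishes on each facet of $\Nef(X)$, so there are exactly
three facets. Hence $\Nef(X)$ is spanned by the fibers $F_1,F_2,F_3$ of three
maps to $\PP^1$, and $H\cdot F_i\cdot F_j=2$ for $i\ne j$. The map
$X\to(\PP^1)^3$ is finite of degree $\mu=F_1\cdot F_2\cdot F_3$. We get
$H=\frac2\mu\sum F_i$ and $d=48/\mu^2$, so $\mu\le2$. For $\mu=2$ the Hurwitz
formula gives the branch divisor.
\end{case}

\section{Averaging on the Picard lattice}\label{s-lattice}

\begin{case}
In the rest of the paper $X$ and $G$ are as in Theorem \ref{main}. The form
\[
(x,y)=H\cdot x\cdot y
\]
on $\Pic_\QQ(X)=\Pic(X)\otimes\QQ$ is $G$-invariant and has signature
$(1,\rho-1)$. We regard a curve $\ell$ as the element of $\Pic_\QQ(X)$ such
that $(\ell,x)=\ell\cdot x$ for all $x$, and we write $|x|^2=-(x,x)$. Every
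invariant class is proportional to $H$, so
\begin{equation}\label{average}
\frac1{|G|}\sum_{\tau\in G}\tau x=\frac{H^2\cdot x}{d}\,H .
\end{equation}
For a class $D$ define an operator $L_D$ by $(L_Dx,y)=D\cdot x\cdot y$. Note
that if $D\cdot x^2=\sum(u_i,x)(v_i,x)$ for all $x$, then
$\tr L_D=\sum(u_i,v_i)$.
\end{case}

\begin{lemma}\label{trace}
$\tr L_D=\dfrac\rho d\,H^2\cdot D$.
\end{lemma}

\begin{proof}
Since $L_{\tau D}=\tau L_D\tau^{-1}$, we may replace $D$ by its average
\eqref{average}. It remains to note that $L_H$ is the identity.
\end{proof}

\begin{lemma}\label{blowup}
Every birational extremal contraction of $X$ is the blowup of a smooth curve.
Let $E$ be its exceptional divisor, $\ell$ a fiber of $E$, and $g$ the genus of
the curve. Put $e=H^2\cdot E$ and $h=2g-2$. Then
\begin{equation}\label{length}
(E,E)=h,\qquad E^3=-e-2h,\qquad |\ell|^2=\frac2e+\frac\rho d .
\end{equation}
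\end{lemma}

\begin{proof}
If $E$ is contracted to a point, then every class restricts on $E$ to a
multiple of $H|_E$, so $E\cdot x^2=(E,x)^2/e$. Then $\tr L_E=(E,E)/e<0$,
contrary to Lemma \ref{trace}.

So $E$ is a ruled surface with $H\cdot\ell=1$, $E\cdot\ell=-1$ and, as for any
blowup of a curve, $H\cdot E^2=2g-2$. Expanding $x|_E$ and $y|_E$ in the basis
$H|_E$, $\ell$, we find
\begin{equation}\label{ruled}
E\cdot x\cdot y=(\ell,x)(E,y)+(\ell,y)(E,x)-e\,(\ell,x)(\ell,y).
\end{equation}
This gives $E^3=-e-2h$ and $\tr L_E=-2+e|\ell|^2$. Now apply Lemma \ref{trace}.
\end{proof}

We keep this notation, adding primes or indices when there are several rays.

\begin{lemma}\label{small}
If $g=0$, then $e\ne2,3$.
\end{lemma}

\begin{proof}
For $\tau\in G$ consider the integers $a=\ell\cdot\tau E$,
$b=\ell\cdot\tau^{-1}E$ and $m=(E,\tau E)$. By \eqref{average} their averages
over $G$ are $e/d$, $e/d$ and $e^2/d$. Apply \eqref{ruled} to both sides of
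$E^2\cdot\tau E=E\cdot(\tau^{-1}E)^2$, and then replace $\tau$ by $\tau^{-1}$.
We obtain
\[
(2b+1)m=(e-2)a+eb^2,\qquad (2a+1)m=(e-2)b+ea^2 .
\]
If $e=2$, then $2a+1$ divides $2a^2$. So $a\in\{0,-1\}$ and $m\le0$ for all
$\tau$, although $m$ has positive average.

Let $e=3$. If $a=b$, then $2a+1$ divides $a(3a+1)$, so $a\in\{0,-1\}$ and
$m=2a$. If $a\ne b$, the difference of the equations gives $2m=3(a+b)-1$.
Substituting, we get $(6a+1)(6b+1)=7$, so $\{a,b\}=\{0,1\}$ and $m=1$. Thus
$m=a+b$ for all $\tau$, and averaging gives $9/d=6/d$, which is absurd.
\end{proof}

\begin{corollary}\label{disjoint}
Let $X\to Y$ be the contraction of a face of $\NE(X)$. If it is birational,
then $Y$ is a smooth Fano threefold and $X$ is its blowup along pairwise
disjoint smooth curves.
\end{corollary}

\begin{proof}
We claim that if the divisors $E$, $E'$ of two different rays meet, then
$E\cdot\ell'>0$. Otherwise $E$ contains a fiber $\ell'$ of $E'$. This is a
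smooth rational curve of degree $1$ and is not a fiber of $E$, so $g=0$. By
adjunction its square on $E$ is $-1-E\cdot\ell'$. If $E=E'$, the square is $0$,
so $E\simeq\FF_0$ and $e=2$. If $E\ne E'$, then $E\cdot\ell'=0$ and the square
is $-1$, so $E\simeq\FF_1$ and $e=3$. Lemma \ref{small} proves the claim. In
particular, $E$ is nonnegative on every extremal ray except its own.

Let $E_i$ be the divisors of the rays of our face. If $E_i$ meets $E_j$ with
$i\ne j$, then $E_i+E_j$ is exceptional and nef over $Y$, which the negativity
lemma forbids. So the $E_i$ are disjoint. Any contracted curve is negative on
some $E_i$, hence lies in it and misses the others; it is therefore a fiber of
$E_i$. Thus $X\to Y$ is the simultaneous blowdown of the $E_i$. Finally, the
pullback $H+\sum E_i$ of $-K_Y$ is positive on all rays outside the face.
\end{proof}

We call such a $Y$ a \emph{blowdown} of $X$.

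\section{Conic bundles}\label{s-conic}
Throughout this section $\rho\ge3$.

\begin{proposition}\label{extremal}
If some extremal contraction $f\colon X\to Z$ is a conic bundle, then $X$ is of
type \textup{(5)} or \textup{(7)}.
\end{proposition}

\begin{proof}
Let $\gamma$ be a fiber. The cubic form $x^3$ vanishes on
$\gamma^\perp=f^*\Pic_\QQ(Z)$, so it is divisible by $(\tau\gamma,x)$ for all
$\tau\in G$. The classes $\tau\gamma$ all have degree $2$, and $\gamma$ is not
proportional to $H$. So the orbit $\{\gamma_i\}$ of $\gamma$ has two or three
elements. If it has two, the third linear factor is invariant, hence
proportional to $(\gamma_1+\gamma_2,x)$. In either case a class orthogonal to
all $\gamma_i$ lies in the kernel of the intersection form, so it is zero.
Therefore $\rho=3$, the functions $x_i=(\gamma_i,x)$ are coordinates which $G$
permutes transitively, and $x^3=\frac d8x_1x_2x_3$.

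Now $Z=\FF_n$; let $F$ be its fiber and $\Sigma$ its minimal section. The
pullbacks of $F$ and $(2\Sigma+nF)/\gcd(2,n)$ are primitive and satisfy
$x^2\equiv0$, so they lie on coordinate axes. Hence they are $G$-conjugate and
have the same degree. This forces $n=0$.

Suppose that $X$ has a birational ray. By \eqref{ruled} the form $E\cdot x^2$
is degenerate. The Hessian of $x_1x_2x_3$ is $2x_1x_2x_3$, so $E$ lies in a
coordinate plane, that is, $\tau E=f^*z$ for some $\tau\in G$ and
$z\in\Pic(Z)$. Then $E^3=0$. Also $h=2z^2$ is divisible by $4$, so $h\ge0$.
This contradicts \eqref{length}. Thus all extremal contractions are conic
bundles, each over $\PP^1\times\PP^1$ by the above, and \ref{three} applies.
\end{proof}

\begin{case}\label{assumption}\textbf{Assumption.}
For the rest of the section all extremal contractions of $X$ are birational.
\end{case}

\begin{lemma}\label{exists}
Some blowdown $Y$ of $X$ has an extremal conic bundle $Y\to Z$.
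\end{lemma}

\begin{proof}
Suppose not. Then we can blow down until $\rho(Y)=3$, and all rays of $Y$ are
birational. The cone $\NE(Y)$ has at least three facets. None of them is
contracted onto a surface, since that map would factor through an extremal
conic bundle on a further blowdown. At most one is contracted onto a curve.
Indeed, two such maps give a map $Y\to\PP^1\times\PP^1$, and the curves in its
fibers cover $Y$ and lie in the common ray of the two facets.

So two adjacent facets give birational contractions. Let $E_0$ be the divisor
of their common ray, and $E_1$, $E_2$ those of their other rays. By Corollary
\ref{disjoint} these are ruled surfaces contracted onto curves, and $E_1$,
$E_2$ are disjoint from $E_0$. They come from different rays of $X$, so
$E_1\cdot\ell_1<0\le E_2\cdot\ell_1$ and their classes are independent. The
restriction of numerical classes from $Y$ to $E_0$ then has rank $2$ and a
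kernel of dimension at least $2$. This contradicts $\rho(Y)=3$.
\end{proof}

Choose $X\to Y\to Z$ with $\rho(Z)$ maximal, and denote the composition by $f$.

\begin{lemma}\label{structure}
The map $Y\to Z$ is a $\PP^1$-bundle, and $X$ is the blowup of a single curve
$\Gamma\subset Y$. This curve maps isomorphically onto a curve
$C\equiv-tK_Z$ with $t>0$. Moreover, $Z$ is $\PP^2$ or $\PP^1\times\PP^1$.
\end{lemma}

\begin{proof}
Let $\Gamma_1,\dots,\Gamma_k$ be the centers of $X\to Y$; by \ref{assumption},
$k\ge1$. No $\Gamma_i$ is a smooth fiber, because its blowup would be an
extremal conic bundle over a blowup of $Z$. No $\Gamma_i$ is a component of a
degenerate fiber, because then $g=0$ and $e=3$. Proper transforms of fiber
components have positive degree. So $\bigcup\Gamma_i$ avoids the degenerate
fibers and meets each smooth fiber in a scheme of length at most $1$. Hence the
$\Gamma_i$ map isomorphically onto curves $C_i$ which are disjoint from each
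other and from the discriminant $\Delta$ of $Y\to Z$.

Let $\gamma$ be a general fiber of $f$ and $\ell_i+\ell_i'$ a fiber over $C_i$.
Put $v_i=\ell_i-\ell_i'$. This class is nonzero and orthogonal to $f^*\Pic(Z)$,
so $|v_i|^2>0$. Take a general very ample curve $B\subset Z$ and put
$T=f^{-1}(B)$. The numerical classes on $T$ form the orthogonal sum of the plane
$\langle H|_T,\gamma\rangle$ and of one line for each singular fiber. That line
is spanned by the difference of the two components, which has square $-4$. Over
$\Delta$ these differences are numerically trivial on $X$. Therefore
\[
T\cdot x^2=(\gamma,x)(T,x)-\tfrac14(H^2\cdot T)(\gamma,x)^2
-\tfrac14\sum(C_i\cdot B)(v_i,x)^2 .
\]
Put $\Lambda=f_*(H^2)$, so that $H^2\cdot T=\Lambda\cdot B$. Since
$(\gamma,T)=0$ and $B$ is arbitrary, Lemma \ref{trace} gives
\[
\Bigl(\frac{4\rho}d-|\gamma|^2\Bigr)\Lambda\equiv\sum|v_i|^2\,C_i .
\]
By Kleiman's criterion $\Lambda$ is ample. So the right side is ample too, and
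its support is connected and meets every curve. Hence $k=1$,
$\Delta=\varnothing$, and $C=C_1$ is proportional to $\Lambda$. Comparing
$K_T^2=(T-H)^2\cdot T=\Lambda\cdot B-4B^2$ with $K_T^2=8(1-g(B))-C\cdot B$, we
find $\Lambda\equiv-4K_Z-C$. Thus $C\equiv-tK_Z$ with $t>0$.

Suppose that $R\subset Z$ is an irreducible curve with $R^2<0$. The prime
divisor $f^{-1}(R)$ is not nef, so it is the ruled surface of an extremal ray.
But $R$ meets $C$, so this surface contains three numerically independent
curves: $\ell_1$, $\ell_1'$, and a curve dominating $R$. Hence the rational
surface $Z$ has no negative curves.
\end{proof}

Write $f^*C=E+E'$, where $E$ lies over $\Gamma$, and let $\ell\subset E$,
$\ell'\subset E'$ be the components of a fiber. They span the face contracted by
$f$. So $\ell'$ gives a second factorization $X\to Y'\to Z$, and whatever we
prove for $Y$ holds for $Y'$. As $Z$ is rational, $Y$ is the projectivization of
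a rank $2$ bundle; let $c_1$, $c_2$ be its Chern classes. By \eqref{length},
\begin{equation}\label{degreeY}
d+2e+h=(H+E)^3=-K_Y^3=6K_Z^2+2(c_1^2-4c_2).
\end{equation}

\begin{lemma}\label{numbers}
We have $-K_Y^3=48$. Either $Z=\PP^2$ and $C$ is a conic, or
$Z=\PP^1\times\PP^1$, $C\in|-K_Z|$ and $e=12$.
\end{lemma}

\begin{proof}
The orthogonal complement of $f^*\Pic_\QQ(Z)$ is a negative definite plane. It
contains $\ell$ and $\ell'$, and it has a basis $\xi=H-\frac12f^*\Lambda$,
$w=E-E'$. The products of $\xi,w$ with $\ell$ are $1,-2$, and with $\ell'$ they
are $1,2$. Using $(E,E)=(E',E')=(K_Z+C)\cdot C$ and $(f^*C,f^*C)=2C^2$, we get
\begin{align*}
\delta&:=|\xi|^2=\tfrac12\Lambda^2-d, &
\omega&:=|w|^2=2t(2-t)K_Z^2,\\
\varepsilon&:=(\xi,w)=e-e', &
S&:=e+e'=t(4-t)K_Z^2,
\end{align*}
where $\Lambda^2=(4-t)^2K_Z^2$. In particular $t<2$. After inverting the Gram
matrix of $\xi,w$, the formulas \eqref{length} for $|\ell|^2$ and $|\ell'|^2$
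become
\begin{equation}\label{pair}
\frac{\omega+4\delta\mp4\varepsilon}{\delta\omega-\varepsilon^2}
=\frac4{S\pm\varepsilon}+\frac\rho d .
\end{equation}
If $\varepsilon\ne0$, their difference gives $\delta\omega=S^2$, that is,
$d=\Lambda^2(1-t)/(2-t)$. Then $t<1$, so $t=\frac13$ or $\frac23$ on $\PP^2$, or
$t=\frac12$ on $\PP^1\times\PP^1$. The respective values
$d=\frac{242}5$, $25$, $\frac{98}3$ are not even integers.

So $\varepsilon=0$ and $S=2e$ is even. On $\PP^2$ this means that $\deg C$ is
even. Now \eqref{pair} reads
\[
\frac\rho d-\frac1{\Lambda^2/2-d}=\frac4\omega-\frac4S .
\]
The left side is decreasing for $0<d<\Lambda^2/2$, so $d$ is determined:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|ccc}
 & \multicolumn{2}{c|}{\PP^2,\ \rho=3}
 & \multicolumn{3}{c}{\PP^1\times\PP^1,\ \rho=4}\\
\deg C & 2 & 4 & (1,1) & (2,2) & (3,3)\\ \hline
\Lambda^2/2 & 50 & 32 & 49 & 36 & 25\\
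4/\omega-4/S & 1/20 & 1/8 & 1/21 & 1/12 & 1/5\\
d & 30 & 16 & 77-7\sqrt{37} & 24 & 25-5\sqrt5
\end{array}
\]
The integral solutions are $(d,e,h)=(30,10,-2)$, $(16,16,4)$ and $(24,12,0)$.
By \eqref{degreeY} they have $-K_Y^3=48$, $52$ and $48$. The second would need
$c_1^2-4c_2=-1$ on $\PP^2$, which is impossible modulo $4$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s-proof}

\begin{case}\label{rho2}\textbf{The case $\rho=2$.}
Some $\tau\in G$ acts on the line $H^\perp$ as $-1$. For any class $x$ we have
$x+\tau x=sH$ with $s=2H^2\cdot x/d$, and $(x-\tau x)^3=0$. Expanding
$(2x-sH)^3=0$ gives
\begin{equation}\label{cubic}
s^3d=6s\,H\cdot x^2-4x^3 .
\end{equation}
Let $M$, $M'$ be the primitive generators of $\Nef(X)$, and apply
\eqref{cubic} to $x=M$. It excludes a contraction onto $\PP^1$. For a conic
bundle it gives $s^2d=12$. If this bundle has no degenerate fibers, then
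$H^2\cdot M=12$, so $s=\frac12$ and $H=2(M+\tau M)$; in that case $X$ has no
curves of degree $1$. The same applies to $M'$. Thus, if one ray is birational,
then both rays contain curves of degree $1$.

We claim that $\tau M$ is not ample. This is clear if $M^3=0$. Otherwise $M$
defines a blowdown $X\to Y$, and $A=H+E$ is a multiple of $M$. If $\tau A$ were
ample, then $\tau E=\tau A-H$ would be nef by the previous paragraph. But by
\eqref{length} one of $H\cdot E^2$ and $E^3$ is negative. This proves the claim,
and likewise $\tau M'$ is not ample. Hence $\tau\Nef(X)\supset\Nef(X)$. As
$\tau$ acts as an involution, equality holds and $\tau M=M'$.

If $M^3=0$, we conclude by \ref{two}. Otherwise both contractions are
blowdowns, $X\to Y$ and $X\to Y'$. Since $E\cdot M^2=0$, we have
$A=(H\cdot M^2/M^3)M$, so $\tau A=A'$ and $\tau E=E'$. Write $A+A'=sH$. Then
$s=A'\cdot\ell$ is an integer, and $s>2$ because $E+E'=(s-2)H$. Put
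$d_Y=-K_Y^3=A^3=H\cdot A^2$. The linear terms of
$\chi(X,kA)=\chi(Y,-kK_Y)$ give $A\cdot(H^2+c_2(X))=d_Y+24$. Add the same
equality for $A'$, and apply \eqref{cubic} to $x=A$:
\[
s(d+24)=2(d_Y+24),\qquad s^3d=(6s-4)\,d_Y .
\]
Eliminating $d_Y$ and cancelling $s-2$, we get $s(s-1)d=24(3s-2)$. So $s$
divides $48$ and $s-1$ divides $24$, whence
\[
(s,d,d_Y)=(3,28,54)\quad\text{or}\quad(4,20,64).
\]
By \ref{inputs}(b), $Y$ is a quadric or $\PP^3$ respectively, so $A=sM$ and
$H=M+M'$. Further, $e=(s-2)d/2$ and $h=d_Y-d-2e$, and the center
$\Gamma\subset Y$ has $-K_Y\cdot\Gamma=e+h$. Thus $\Gamma$ is a rational quartic
for $s=3$ and a sextic of genus $3$ for $s=4$. The nonzero class
$(s-2)M-E=M'-M$ has degree $0$, so it is not effective. Hence $\Gamma$ lies in
no hyperplane, respectively in no quadric. By \ref{quartic} and \ref{sextic},
$X$ is of type (3) or (2).
\end{case}

\begin{case}\textbf{The case $\rho\ge3$.}
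By Proposition \ref{extremal} we may assume \ref{assumption}, so Lemmas
\ref{structure} and \ref{numbers} apply. We first identify $Y$ and $Y'$.

Let $Z=\PP^2$. By \eqref{degreeY} we have $c_1^2-4c_2=-3$, so after a twist our
bundle has the Chern classes of $T_{\PP^2}$. Then $\Pic(Y)$, with its
intersection form and canonical class, is that of $V_6$, and it has an
involution with invariants of rank $1$. By \ref{rho2}, $Y\simeq V_6$.

Let $Z=\PP^1\times\PP^1$. Then $\Gamma\equiv\frac14K_Y^2$, because both sides
give $-K_Z\cdot z$ on the pullback of $z\in\Pic(Z)$ and give $12$ on $-K_Y$. So
$\Gamma$ meets every surface in $Y$, and by Corollary \ref{disjoint} $Y$ has no
birational ray. All extremal contractions of $Y$ are therefore conic bundles.
Their bases have the same Picard number as $Z$, so each is $\PP^1\times\PP^1$
by Lemma \ref{structure}. By \ref{three}, $Y\simeq(\PP^1)^3$.

Now put $W=Y\times_ZY'$. The map $X\to W$ embeds every fiber of $f$ in
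$\PP^1\times\PP^1$, as the graph of an isomorphism or as a pair of meeting
rulings. So it embeds $X$ as a divisor in the smooth fourfold $W$. Intersecting
with $\ell$ and $\ell'$ shows that $\Pic(W)\to\Pic(X)$ is injective. Hence the
class of $X$ is determined by adjunction and by the relation
\[
2H=(-K_Y-E)+(-K_{Y'}-E')=-K_Y-K_{Y'}-f^*C ,
\]
in which $K_Y$ and $K_{Y'}$ are pulled back to $X$.

For $Z=\PP^1\times\PP^1$ we have $W=(\PP^1)^4$ and $H=\OOO_X(1,1,1,1)$. So $X$
is a $(1,1,1,1)$-divisor, which is type (8).

For $Z=\PP^2$ the fourfold $W\subset(\PP^2)^3$ is an intersection of divisors of
degrees $(1,1,0)$ and $(1,0,1)$. Here $-K_W=\OOO_W(1,2,2)$ and
$H=\OOO_X(1,1,1)$, so $X\in|\OOO_W(0,1,1)|$. The projection of $W$ to the last
two factors is birational, so $X$ is cut out on $W$ by a bilinear form on these
factors. This is type (6), and the theorem is proved. \qed
\end{case}

\end{document}
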